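\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}
\newcommand{\sR}{\mathcal R}
\newcommand{\sT}{\mathcal T}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Exact moment asymptotics for some space-time fractional stochastic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
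\maketitle

\begin{abstract}
We study the equation
$$\partial_t^\beta u_t(x)=-\nu(-\Delta)^{\alpha/2}u_t(x)+I_t^{1-\beta}[\lambda\sigma(u_t(x))\dot F(t,x)]$$
on $\R^d$, where $\dot F$ is white in time and is either white or Riesz correlated in space. Foondun and Nane found the order of growth of the second moment in $t$ and $\lambda$. For asymptotically linear $\sigma$, we prove that the Lyapunov exponent of every real order $p>1$ exists and does not depend on the initial function. We identify it at $p=2$ and as $p\to\infty$. For general Lipschitz $\sigma$ with a linear lower bound, we obtain the sharp order of all moments $p\ge2$. When the slopes of $\sigma$ at infinity agree, we also obtain the exact high moment and upper tail constants. The results hold in the whole range of parameters in which a random field solution exists.
\end{abstract}

\section{Introduction and main results.}
\subsection{Background material.}
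A Caputo derivative in time turns the heat equation into a model of subdiffusion. Following Mijena and Nane \cite{MN}, we add a multiplicative noise and consider
\begin{equation}\label{spde}
\partial_t^\beta u_t(x)=-\nu(-\Delta)^{\alpha/2}u_t(x)+I_t^{1-\beta}[\lambda\sigma(u_t(x))\dot F(t,x)],\qquad x\in\R^d.
\end{equation}
Here $\alpha\in(0,2]$, $\beta\in(0,1]$, $\nu,\lambda>0$, and $I_t^{1-\beta}$ is the Riemann--Liouville integral. The Gaussian noise has covariance $\delta_0(t-s)f(x-y)$. Either $f=\delta_0$ (white noise, for which we put $\gamma=d$), or $f(x)=|x|^{-\gamma}$ with $0<\gamma<d$ (Riesz noise). A solution is a predictable random field, with second moments bounded on bounded time intervals, such that
\begin{equation}\label{mild}
u_t(x)=(\sG u_0)_t(x)+\lambda\int_0^t\!\int_{\R^d}G_{t-s}(x-y)\sigma(u_s(y))F(\mathrm ds\,\mathrm dy).
\end{equation}
The kernel $G_t$ is the probability density with Fourier transform $E_\beta(-\nu|\xi|^\alpha t^\beta)$, where $E_\beta$ is the Mittag-Leffler function, and $(\sG u_0)_t=G_t*u_0$.

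We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $|\cdot|_r$ for that of $L^r(\R^d)$, and $|\phi|_f^2=\int\phi\,(f*\phi)$. We always assume
\begin{equation}\label{dalang}
\gamma<(2\wedge\beta^{-1})\alpha,\qquad\text{and put}\qquad \theta=\frac{\beta\gamma}{\alpha},\quad \chi=\frac1{1-\theta}.
\end{equation}
This is exactly the condition $\int_0^1|G_t|_f^2\dd t<\infty$; see \cite[Section 2]{FN}.

Suppose that $l_0|z|\le\sigma(z)\le L_0|z|$ with $l_0>0$. Foondun and Nane \cite{FN} proved that, for large $t$, $\log\E|u_t(x)|^2$ lies between two constant multiples of $\lambda^{2\chi}t$. They also showed that the excitation index is $2\chi$. For Riesz noise they required $\gamma<\alpha$.

Upper bounds for higher moments are in \cite{CHN}. The sharper results that we know of concern the linear case $\sigma(z)=z$. Hu and Wang \cite{HW} used Feynman diagrams to find the order of the integer moments, for data bounded away from zero. The closest work is that of Chen, Guo and Song \cite{CGS}. For white noise and constant data they computed the second moment exactly, and they bounded the even moments above and below with different constants. Exact constants are also known for noise that does not depend on time \cite{CE,GSW}, which is a different regime.

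Much more is known for $\beta=1$, where the solution is positive and Markov and has a Feynman--Kac formula. See \cite{C15,DT,GL} for white noise, \cite{HLN,BS} for colored noise, and \cite{C16,CP} for high moments. Baudoin, Chen, Chen and Kj{\ae}rsgaard \cite{BCCK} recently proved that the exponents of real order exist for the parabolic Anderson model on spaces with sub-Gaussian heat kernels. For $\beta<1$ we have neither a semigroup nor a comparison principle at our disposal.

The results are stated below. Section 2 contains the heat kernel estimates and a sharp bound for the deterministic equation with a potential. Section 3 proves the moment bounds, and Section 4 proves that the Lyapunov exponents exist. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Statement of main results.}
The first assumption suffices for existence and for the upper bounds.
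\begin{assumption}\label{A1}
The function $u_0$ is non-random, bounded, non-negative and not almost everywhere zero. The function $\sigma$ is Lipschitz and $\sigma(0)=0$. We put $L=\limsup_{|z|\to\infty}|\sigma(z)/z|$.
\end{assumption}
The second is used for the lower bounds. It covers both the hypothesis of \cite{FN} and the linear case.
\begin{assumption}\label{A2}
There is $l_0>0$ such that, for all $z\in\R$, we have $|\sigma(z)|\ge l_0|z|$ (white noise) or $\sigma(z)\ge l_0z$ (Riesz noise). We put $l=\liminf_{z\to+\infty}|\sigma(z)|/z$.
\end{assumption}

For $\kappa>0$ let $\sQ_\kappa(g)=\kappa|g|_2^2+\kappa^{1-\beta}\nu|(-\Delta)^{\alpha/4}g|_2^2$. Define
\begin{equation}\label{S}
S=\sup_{0\ne g\in H^{\alpha/2}(\R^d)}\frac{|g^2|_f}{\sQ_1(g)},\qquad
\Lambda_\infty=\frac{1-\theta}{2-\theta}\Big(\frac{2S^2}{2-\theta}\Big)^{\chi}.
\end{equation}
Let $B^*=\int_0^\infty e^{-t}|G_t|_f^2\dd t$. For white noise put $B=B^*$. For Riesz noise put
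$$B=\sup_{|g|_2=1}\iint\frac{g(x)\Upsilon(x-y)g(y)}{|x|^{\gamma/2}|y|^{\gamma/2}}\dd x\dd y,\qquad \Upsilon=\int_0^\infty e^{-t}\,G_t*G_t\dd t.$$

One parameter governs all the asymptotics. Fix $x\in\R^d$ and $t_0,a_0>0$, and set
$$a=\big(\lambda^2(p-1)\big)^\chi,\qquad \tau=at.$$
A limit ``as $\tau\to\infty$'' is taken along any sequence of triples $(t,\lambda,p)$ with $t\ge t_0$, $a\ge a_0$ and $\tau\to\infty$. This includes each of the limits $t\to\infty$, $\lambda\to\infty$ and $p\to\infty$ with the other two parameters fixed.

\begin{theorem}\label{T1}
Let Assumptions \ref{A1} and \ref{A2} hold. Suppose that, as $|z|\to\infty$, we have $|\sigma(z)/z|\to L$ (white noise) or $\sigma(z)/z\to L$ (Riesz noise). Then for every fixed real $p>1$,
$$\lim_{\tau\to\infty}\frac1\tau\log\|u_t(x)\|_p=\Lambda_pL^{2\chi}.$$
The constant $\Lambda_p\in(0,\infty)$ depends only on $p,\alpha,\beta,\nu,d$ and $f$. It is non-increasing in $p$, and
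$$\Lambda_2=\tfrac12B^\chi,\qquad \lim_{p\to\infty}\Lambda_p=\Lambda_\infty .$$
\end{theorem}

\begin{remark}
For $p=2$ the theorem gives $\log\E|u_t(x)|^2\sim(B\lambda^2L^2)^\chi t$, both as $t\to\infty$ and as $\lambda\to\infty$. This closes the gap between the two constants in \cite{FN}, and it removes one logarithm from the excitation theorems there. The value for white noise is the one found in \cite{CGS} for linear $\sigma$ and constant data.
\end{remark}

The next theorem does not require $\sigma$ to have a slope at infinity.
\begin{theorem}\label{T2}
Under Assumption \ref{A1}, equation \eqref{spde} has a unique solution, and the following hold as $\tau\to\infty$.
\begin{enumerate}
\item[(a)] If $p>1$ and Assumption \ref{A2} holds, then $\liminf\tau^{-1}\log\|u_t(x)\|_p\ge\Lambda_\infty l^{2\chi}$.
\item[(b)] If $p\ge2$, then $\limsup\tau^{-1}\log\|u_t(x)\|_p\le\frac12(B^*)^\chi L^{2\chi}$.
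\item[(c)] If $p\to\infty$, then $\limsup\tau^{-1}\log\|u_t(x)\|_p\le\Lambda_\infty L^{2\chi}$.
\end{enumerate}
\end{theorem}
Part (b) is the usual upper bound. Together with (a), it shows that $\log\E|u_t(x)|^p$ has order $p^{1+\chi}\lambda^{2\chi}t$ for all real $p\ge2$ under the hypotheses of \cite{FN}. Parts (a) and (c) give exact constants.

\begin{corollary}\label{C}
Let Assumptions \ref{A1} and \ref{A2} hold with $l=L$. Then for all $t,\lambda>0$ and $x\in\R^d$,
\begin{align*}
\lim_{p\to\infty}p^{-1-\chi}\log\E|u_t(x)|^p&=\Lambda_\infty(\lambda L)^{2\chi}\,t,\\
\lim_{z\to\infty}z^{-(2-\theta)}\log\PP\big(|u_t(x)|>e^z\big)&=-\frac1{2\lambda^2L^2S^2t^{1-\theta}}.
\end{align*}
\end{corollary}

\begin{remark}
Take white noise, $d=1$ and $\alpha=2$. The sharp inequality $|g|_4^4\le3^{-1/2}|g|_2^3|g'|_2$ gives $S^2=3/(16\sqrt\nu)$, so
$$\Lambda_\infty=\frac{2-\beta}{4-\beta}\Big(\frac3{4(4-\beta)\sqrt\nu}\Big)^{2/(2-\beta)}.$$
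For $\beta=1$ and $\nu=1/2$ this is the known value $1/24$ \cite{C15}.
\end{remark}

\begin{remark}
We have no closed formula for $\Lambda_p$ when $p\ne2$, and we do not treat $p\le1$. For Riesz noise and $\sigma(z)=|z|$, Theorem \ref{T2} and Corollary \ref{C} apply, but we do not prove that the limit exists for fixed $p$.
\end{remark}

Several ideas in the proofs are borrowed. Shifting the noise is the classical route to large deviation lower bounds. The entropy identity in the proof of Theorem \ref{T2}(c) is the one behind the Bou\'e--Dupuis formula \cite{BD}. Writing a memory kernel as a mixture of exponentials, to recover a semigroup on a larger space, is the device of Carmona and Coutin \cite{CC}. For $\beta=1$, the use of an $L^2$ bound for time-dependent potentials to find an upper tail appears in \cite{GLT}. The comparison of moments by hypercontractivity is due to L\^e \cite{Le}. In Section 4, a projection onto a second Wiener chaos takes the place of positivity and the Markov property.

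\section{Preliminaries.}
Write $f=k*k$, where $k=\delta_0$ or $k(x)=c|x|^{-(d+\gamma)/2}$. We realize $F$ through a space-time white noise $W$ by $\int\Phi\dd F=\int(k*\Phi)\dd W$. Put $q=2d/\gamma\ge2$, and let a prime denote the conjugate exponent. The Hardy--Littlewood--Sobolev inequality gives
\begin{equation}\label{hls}
|k*h|_q\le C|h|_2,\qquad |\phi|_f=|k*\phi|_2\le C|\phi|_{q'}.
\end{equation}
Since $\gamma<2\alpha$, the Sobolev embedding shows that $S<\infty$. Scaling and calculus give
\begin{equation}\label{var}
\sup_g\frac{|g^2|_f}{\sQ_\kappa(g)}=S\kappa^{\theta/2-1},\qquad
\sup_{b\ge0}\Big\{(lSb)^{2/(2-\theta)}-\frac{b^2}2\Big\}=\Lambda_\infty l^{2\chi}.
\end{equation}

Let $P_s$ be the stable density with Fourier transform $e^{-\nu s|\xi|^\alpha}$. We use the subordination formula $G_t(x)=\E P_{t^\beta Y}(x)$; see \cite[Section 2]{FN}. Here $Y^{-1/\beta}$ is a standard positive $\beta$-stable variable, and $Y=1$ if $\beta=1$. We have $\E Y^{-c}<\infty$ for $c<1$, and $\E e^{cY}=E_\beta(c)\le C\exp(c^{1/\beta})$ for $c\ge0$. For $\beta<1$ the density of $Y$ is positive and continuous, and its logarithm at $y$ is asymptotic to $-cy^{1/(1-\beta)}$ as $y\to\infty$.

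It follows that $G$ is bounded below on compact subsets of $(0,\infty)\times\R^d$, and that
\begin{equation}\label{Gs}
|G_t|_f^2=t^{-\theta}|G_1|_f^2,\qquad |G_t|_s\le C_s\,t^{-\beta d/(\alpha s')}\quad\text{if }d/s'<\alpha.
\end{equation}
By \eqref{dalang}, for $s=q'$ and for all slightly larger $s$, the second bound applies and is square integrable at $t=0$. We also need
\begin{equation}\label{lap}
\int_0^\infty e^{-\kappa t}\widehat G_t(\xi)\dd t=\big(\kappa+\kappa^{1-\beta}\nu|\xi|^\alpha\big)^{-1}.
\end{equation}

Functions of $\zeta=(t,x)$ vanish for $t<0$ unless we say otherwise, and $\star$ is space-time convolution. A \emph{field} is a predictable random field all of whose moments are bounded on each strip $[0,T]\times\R^d$. We write
$$\sI_H\Phi(\zeta)=\int H(\zeta-\zeta')\Phi(\zeta')F(\mathrm d\zeta'),\qquad \sI=\sI_G.$$
If $M$ is a continuous martingale and $p\ge2$, It\^o's formula and H\"older's inequality give $\frac{\mathrm d}{\mathrm ds}\|M_s\|_p^2\le(p-1)\|\mathrm d\langle M\rangle_s/\mathrm ds\|_{p/2}$. Hence
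\begin{equation}\label{bdg}
\|\sI\Phi(t,x)\|_p^2\le(p-1)\int_0^t|G_{t-s}|_f^2\,\sup_y\|\Phi_s(y)\|_p^2\dd s.
\end{equation}
So the Picard map is a contraction for the norm $\sup_{t,x}e^{-\kappa t}\|\cdot\|_p$ when $\kappa$ is large. Thus \eqref{mild} has a unique solution, and it is a field. Whenever we absorb a term into the left side of an inequality, we first restrict to a finite time interval, where the norms are finite.

We make two reductions. First, $(s,y)\mapsto u_{s/a}(x+a^{-\beta/\alpha}y)$ solves \eqref{mild} with $\lambda^2a^{\theta-1}$ in place of $\lambda^2$. We may therefore normalize $\lambda$ and study $u_\tau(0)$. The rescaled initial function has the same supremum as $u_0$. In the original variables, $(\sG u_0)_s\ge cs^{-\beta d/\alpha}$ on any bounded set for $s\ge\delta t_0$. So in the rescaled variables, for fixed $\delta$ and $n$,
\begin{equation}\label{seed}
(\sG u_0)_s(y)\ge c\,\tau^{-\beta d/\alpha}\qquad(\delta\tau\le s\le\tau,\ |y|\le n).
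\end{equation}
Second, a space-time white noise multiplied by a predictable sign is again a white noise. In the white noise case we may thus replace $\sigma$ by $|\sigma|$, or by $\operatorname{sgn}(z)|\sigma(z)|$, without changing $u$.

The following deterministic estimate is the source of the constant $\Lambda_\infty$.
\begin{proposition}\label{det}
Let $0\le h\in L^2([0,t]\times\R^d)$, $b_s=|h_s|_2$, $V_s=k*h_s$ and $\sT\phi=G\star(V\phi)$. For each $\eps>0$ there is $C$, independent of $h$, $t$ and $x$, such that
$$\sum_{n\ge0}(\sT^n1)(t,x)\le C\exp\int_0^t\Big[(Sb_s)^{2/(2-\theta)}+\eps(1+b_s^2)\Big]\dd s.$$
\end{proposition}
\begin{proof}
Call the sum $v$, and put $\kappa_s=(Sb_s)^{2/(2-\theta)}$.

\emph{Step 1: splitting the potential.} Fix $\eta>0$ and let $V'=V\1_{\{V>\eta b_s\}}$. By \eqref{hls}, $|V'_s|_2^2\le(\eta b_s)^{2-q}|V_s|_q^q\le C_\eta b_s^2$. Since $G_s$ has mass one, $\bar v_s=\exp(\eta\int_0^sb)$ solves $\bar v=1+G\star(\eta b\bar v)$. Let $w$ be the minimal non-negative solution of
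$$w=G\star\big((\eta b+V')w+V'\bar v\big).$$
Then $\bar v+w\ge1+\sT(\bar v+w)$, so $v\le\bar v+w$. We claim that
\begin{equation}\label{L2}
\sup_{s\le t}|w_s|_2\le C_\eta\Big(\int_0^tb\Big)\exp\int_0^t(\kappa_s+\eta b_s)\dd s.
\end{equation}

\emph{Step 2: proof of \eqref{L2}.} By monotone convergence we may replace $V'$ by $V'\wedge n$. Then $w$ is bounded in $L^2(\R^d)$. The function $E_\beta(-s^\beta)$ is completely monotone, so it equals $\int e^{-rs}\pi(\mathrm dr)$ for a probability measure $\pi$. On $L^2(\pi;L^2(\R^d))$, let $H\ge0$ be the Fourier multiplier $r(\nu|\xi|^\alpha)^{1/\beta}$. Let $\iota$ embed $L^2(\R^d)$ isometrically as the functions constant in $r$. Convolution with $G_s$ is then $\iota^*e^{-sH}\iota$. Hence $w=\iota^*U$, where
$$U'=-HU+\iota\big((\eta b+V')w+V'\bar v\big),\qquad U_0=0.$$
The forcing is square integrable in time, so $U$ is a strong solution. The Cauchy--Schwarz inequality in $r$, together with \eqref{lap}, gives
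$$\sQ_\kappa(\iota^*U)\le\kappa\|U\|^2+\|H^{1/2}U\|^2\qquad(\kappa>0).$$
By \eqref{var}, $\int V'_sw_s^2\le b_s|w_s^2|_f\le\sQ_{\kappa_s}(w_s)$. Therefore
$$\frac12\frac{\mathrm d}{\mathrm ds}\|U\|^2\le(\kappa_s+\eta b_s)\|U\|^2+C_\eta b_s\bar v_s\|U\|,$$
and Gronwall's inequality proves \eqref{L2}.

\emph{Step 3: a pointwise bound.} Choose an integer $j$ so large that $|G_\cdot|_s$ is locally square integrable when $1/s'=1/q+1/(2j)$. We use the inequalities of H\"older and Young, with norms uniform in time on $[0,t]$. They show that $\sT$ maps $L^r$ to $L^{\tilde r}$ when $r\ge2$ and $1/\tilde r=1/r-1/(2j)\ge0$, and that it maps $L^\infty$ to itself. Each of these norms is at most $C(1+t)(\int_0^tb^2)^{1/2}$. Now
$$v\le\sum_{i<j}\sT^i1+\sT^j\bar v+\sT^jw,$$
and $\sT^j$ maps $L^2$ to $L^\infty$. Take $\eta=\eps/2$, and absorb the polynomial factors in $t$ and $\int b^2$ into the exponential.
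\end{proof}

The rest of this section is used only for Theorem \ref{T1}. Fix $p>1$ and $\kappa_0>0$. Define
$$\omega(x)=\begin{cases}(1+|x|)^m,\quad m=\alpha/2,&\text{if }\alpha<2,\\ e^{m|x|},\quad (8\nu m^2)^{1/\beta}=\kappa_0/2,&\text{if }\alpha=2.\end{cases}$$
A \emph{weight} is a function $0<w\le1$ with $w(x)\le\omega(x-y)w(y)$ for all $x,y$. Examples are $1$ and $1/\omega$. For a kernel $H$ put
$$[H]=\sum_Q\Big(\int|(H\1_Q)_t|_{q'}^2\dd t\Big)^{1/2},\qquad [H]_\kappa=[e^{-\kappa t}\omega H],$$
where the sum is over the unit lattice cubes of $\R^{1+d}$. Note that $\iint|H|\le[H]$.

\begin{lemma}\label{ker}
\begin{enumerate}
\item[(a)] $[G]_{\kappa_0}<\infty$. Moreover, $[G]_\kappa\to0$ as $\kappa\to\infty$, and $[G(\cdot+\zeta)-G]_{\kappa_0}\to0$ as $\zeta\to0$.
\item[(b)] There is $c_0>0$ such that $[\1_{t>0}(G(\cdot+\zeta)-G)]_{\kappa_0}\le C|\zeta|^{c_0}$ for $\zeta\in[0,1]\times B(0,1)$.
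\item[(c)] For each $C$ there is $C'$ such that $G_t(x)\ge e^{-C't}$ whenever $t\ge1$ and $\omega(x)\le e^{Ct}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $|x|\ge1/2$. If $\alpha<2$ we have $P_s(x)\le Cs|x|^{-d-\alpha}$. If $\alpha=2$ we have $P_s(x)\le Ce^{-|x|^2/(8\nu s)}\le Ce^{8\nu m^2s-2m|x|}$. Subordination gives, respectively,
\begin{equation}\label{far}
G_t(x)\le Ct^\beta|x|^{-d-\alpha},\qquad G_t(x)\le Ce^{\kappa_0t/2-2m|x|}.
\end{equation}
We use \eqref{far} on the cubes away from the time axis and \eqref{Gs} on the others. This proves the first claim of (a). The other two follow by dominated convergence and the continuity of translations on each cube.

For (b), let $\Delta=\1_{t>0}(G(\cdot+\zeta)-G)$. We have $|\partial_sP_s|_1\le C/s$ and $|P_s(\cdot+y)-P_s|_1\le C|y|^{\alpha/2}s^{-1/2}$. Hence $|\Delta_t|_1\le C|\zeta|^{\alpha/2}(1+1/t)$. Interpolate this with \eqref{Gs} for an $s$ slightly larger than $q'$. It follows that the unweighted norm of $\Delta$ on any cube is at most $C|\zeta|^c$. The series used for (a) still converges when the unweighted cube norms are raised to a power slightly less than one. Taking a geometric mean of the two bounds on each cube proves (b).

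For (c) with $\alpha<2$, restrict to $1\le Y\le2$ and use $P_s(x)\ge c(s^{-d/\alpha}\wedge s|x|^{-d-\alpha})$. For $\alpha=2$, restrict to $t\le t^\beta Y\le2t$. This event has probability at least $e^{-C't}$, and on it $P_{t^\beta Y}(x)\ge e^{-C't}$ because $|x|\le Ct/m$.
\end{proof}

To include $p<2$ we use the norms
$$N(\Phi)=\sup_\mu\Big\|\Big(\int\Phi^2\dd\mu\Big)^{1/2}\Big\|_p,\qquad N_\kappa(\Phi)=N(e^{-\kappa t}\Phi).$$
Here $\mu$ ranges over the non-random probability measures carried by some unit cube of $\R^{1+d}$. We have $\sup_\zeta\|\Phi(\zeta)\|_p\le N(\Phi)\le\sup_\zeta\|\Phi(\zeta)\|_{p\vee2}$.

\begin{lemma}\label{conv}
Let $H$ be non-random with $|H(\zeta,\zeta')|\le\bar H(\zeta-\zeta')$. Then
$$N\Big(\int H(\cdot,\zeta')\Phi(\zeta')F(\mathrm d\zeta')\Big)\le C_p[\bar H]N(\Phi).$$
In particular, $N_\kappa(w\,\sI_H\Phi)\le C_p[H]_\kappa N_\kappa(w\Phi)$ for every weight $w$.
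\end{lemma}
\begin{proof}
By the triangle inequality we may assume that $\bar H$ is carried by one lattice cube. Apply the Burkholder--Davis--Gundy inequality to the continuous $L^2(\mu)$-valued martingale. Since $|\phi\Phi|_f^2\le\int|\phi|(f*|\phi|)\Phi^2$, its quadratic variation is at most $\int\Phi^2\dd\mu'$, where
$$\mu'(\mathrm d\zeta')=\int\mu(\mathrm d\zeta)\,\big(\bar H\,(f*\bar H)\big)(\zeta-\zeta')\dd\zeta'.$$
This measure is carried by a cube of side two. By \eqref{hls} its mass is at most $C[\bar H]^2$.
\end{proof}

\begin{lemma}\label{point}
Let $v=J+\sI\Phi$, where $J$ is non-random and bounded and $|\Phi|\le C_0|v|$. For $\kappa\ge\kappa_0$ there is $C$, independent of $v$, $T$ and the weight $w$, such that
$$N_\kappa(wv\1_{t\le T})\le C\Big(\sup|J|+\sup_{t\le T,\,x}e^{-\kappa t}w(x)\|v_t(x)\|_p\Big).$$
\end{lemma}
\begin{proof}
By Lemma \ref{ker}(a), there is a bounded, compactly supported probability density $\phi$, carried by positive times, with $C_0C_p[G-\phi\star G]_\kappa\le1/2$. Write
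$$v=\phi\star v+(J-\phi\star J)+\sI_{G-\phi\star G}\Phi.$$
The supremum of $|\phi\star v|$ over a unit cube, up to time $T$, is at most $C$ times the integral of $|v|\1_{t\le T}$ over a fixed larger cube. The last term is absorbed by Lemma \ref{conv}.
\end{proof}

\section{Proofs of the moment bounds.}
\subsection{Proof of the lower bound in Theorem \ref{T2}.}
Rescale so that $\lambda^2=1/(p-1)$. No constant in this proof depends on $p$. For white noise replace $\sigma$ by $|\sigma|$, so that $\sigma(z)\ge l_0z$ in both cases.

Take $l'\in(l_0,l)$ if $l>l_0$, and $l'=l_0$ otherwise. In the first case $\sigma(z)\ge l''z-C$ on $\R$ for some $l''>l'$. So in both cases there is $z_0$ such that, for any integrable random variable $X$,
\begin{equation}\label{jen}
\E X\ge z_0\quad\Longrightarrow\quad\E\sigma(X)\ge l'\E X.
\end{equation}

Fix $b>0$ and $0<\kappa<(l'Sb)^{2/(2-\theta)}$. By \eqref{var} there is $g$ with $l'b|g^2|_f>\sQ_\kappa(g)$. Put $h=b\,(k*g^2)/|g^2|_f$ and $V=l'k*h$. Then $h\ge0$, $|h|_2=b$ and $\int Vg^2>\sQ_\kappa(g)$. Define
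$$V_n=(V\wedge n)\1_{B(0,n)},\qquad K_n=\int_{1/n}^ne^{-\kappa r}(G_r\wedge n)\dd r.$$
By \eqref{lap}, the resolvent $\int_0^\infty e^{-\kappa r}G_r\dd r$ is the inverse of the operator of the form $\sQ_\kappa$. So, by monotone convergence, the kernel $V_n^{1/2}(x)K_n(x-y)V_n^{1/2}(y)$ has norm greater than one on $L^2$ for some $n$. This kernel is symmetric, non-negative and Hilbert--Schmidt. It therefore has an eigenfunction $e\ge0$ with eigenvalue greater than one. The function $\phi=K_n*(V_n^{1/2}e)$ is bounded above and below by positive constants on $B(0,n)$, and
\begin{equation}\label{sub}
K_n*(V_n\phi)\ge\phi.
\end{equation}

Fix a small $\delta>0$. Let $h_s=(l'/l_0)h$ for $s\le2\delta\tau$, and $h_s=h$ for $2\delta\tau<s\le\tau$. Let $\QQ$ be the Cameron--Martin measure under which $W$ has drift $h_s/\lambda$, and put $\bar u=\E_\QQ u$. Since $p'-1=\lambda^2$, H\"older's inequality gives
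\begin{equation}\label{cm}
\bar u_\tau(0)\le\|u_\tau(0)\|_p\Big\|\frac{\mathrm d\QQ}{\mathrm d\PP}\Big\|_{p'}=\|u_\tau(0)\|_p\exp\Big(\frac12\int_0^\tau|h_s|_2^2\dd s\Big).
\end{equation}
The solution has all moments under $\QQ$, so
$$\bar u=\sG u_0+G\star\big((k*h_s)\,\E_\QQ\sigma(u)\big).$$
The negative part satisfies $\bar u_-\le l_0G\star((k*h_s)\bar u_-)$. By \eqref{hls}, \eqref{Gs} and Gronwall's inequality, $\bar u\ge0$. Hence $(k*h_s)\E_\QQ\sigma(u)$ is non-negative. It is at least $V\bar u$ when $s\le2\delta\tau$ and, by \eqref{jen}, wherever $\bar u\ge z_0$.

We claim that, for large $\tau$,
$$\bar u_s(y)\ge c\,\tau^{-\beta d/\alpha}e^{\kappa(s-\delta\tau-n)}\phi(y)\qquad(\delta\tau\le s\le\tau,\ |y|<n).$$
For $s\le\delta\tau+n$ this follows from \eqref{seed}. The right side exceeds $z_0$ when $s>2\delta\tau$. So \eqref{sub} extends the inequality forward in time, in steps of length $1/n$. By \eqref{cm},
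$$\liminf\tau^{-1}\log\|u_\tau(0)\|_p\ge\kappa-\tfrac12b^2-C\delta.$$
Let $\delta\downarrow0$, optimize over $\kappa$ and $b$ using \eqref{var}, and let $l'\uparrow l$. This proves (a).\qed

\subsection{Proof of the upper bounds in Theorem \ref{T2}.}
Fix $L'>L$, so that $|\sigma(z)|\le L'(|z|+C)$.

For (b), rescale so that $\lambda^2=1/(p-1)$, and let $M=\sup_{s,y}e^{-\kappa s}\|u_s(y)\|_p$. By \eqref{bdg} and \eqref{Gs},
$$M\le|u_0|_\infty+L'\big((2\kappa)^{\theta-1}B^*\big)^{1/2}(M+C).$$
This bounds $M$, uniformly in $p\ge2$, as soon as $2\kappa>(L'^2B^*)^\chi$.

For (c), rescale so that $\lambda^2=1/p$. Fix $\kappa>\Lambda_\infty L'^{2\chi}$. It suffices to find $C$ and $p_0$ such that
\begin{equation}\label{high}
\|u_t(x)\|_p\le Ce^{\kappa t}\qquad\text{for all }p\ge p_0,\ t>0,\ x\in\R^d.
\end{equation}

\emph{Step 1: a change of measure.} We work in the filtration of $W$. Let $X=1\vee(|u_t(x)|\wedge n_0)$ with $n_0\ge1$, and let $\mathrm d\QQ=X^p\dd\PP/\E X^p$. This density is bounded above and below. By martingale representation, it is the stochastic exponential of $\sqrt p\int h\dd W$ for a predictable, square integrable $h$. Put
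$$b_s=|h_s|_2,\qquad D_s=\exp\Big(-\kappa s-\frac12\int_0^sb^2\Big).$$
The relative entropy of $\QQ$ equals both $p\,\E_\QQ\log X-\log\E X^p$ and $\frac p2\E_\QQ\int_0^tb^2$. Hence
\begin{equation}\label{ent}
\log\|X\|_p=\kappa t+\E_\QQ\log(D_tX)\le\kappa t+\log\E_\QQ[D_tX].
\end{equation}
For the rest of the proof, norms are taken under $\QQ$ and suprema are over $[0,t]\times\R^d$. By Girsanov's theorem,
$$u=\sG u_0+G\star((k*h)\sigma(u))+p^{-1/2}Z,$$
where $Z$ is the stochastic convolution of $\sigma(u)$ with the $\QQ$-noise. So $v=|u|+C$ satisfies
\begin{equation}\label{vJ}
v\le J+\sT v,\qquad J=C'+p^{-1/2}|Z|,\qquad\sT\phi=L'G\star\big((k*|h|)\phi\big).
\end{equation}

\emph{Step 2: two bounds for $\widetilde\sT=D\sT D^{-1}$.} By \eqref{var} and the choice of $\kappa$, there are $\rho>1$ and $\eta,\eps>0$ such that
$$(\rho L'Sb)^{2/(2-\theta)}+\eps(1+\rho^2L'^2b^2)\le(1-\eta)(\kappa+b^2/2)\qquad(b\ge0).$$
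Apply Proposition \ref{det} pathwise to $\rho L'|h|$, starting at time $r$. This gives $\sum_n\rho^n\sT^n\1_{[r,\infty)}(s,y)\le C(D_r/D_s)^{1-\eta}$ for $r\le s$. Since $D^{-1}=1+\int\1_{[r,\infty)}\dd(D_r^{-1})$, we obtain
\begin{equation}\label{sharp}
\sum_n\rho^n\widetilde\sT^n1(s,y)\le CD_s^\eta\Big(1+\int_0^sD_r^{1-\eta}\dd(D_r^{-1})\Big)\le C,
\end{equation}
with a non-random $C$.

The second bound is cruder. For any jointly measurable random $\phi\ge0$,
\begin{equation}\label{crude}
\|\widetilde\sT^n\phi(s,y)\|_2\le C_\kappa^n\sup\|\phi\|_2,\qquad C_\kappa=C\kappa^{(\theta-1)/2}.
\end{equation}
To prove it, let $s=s_0>s_1>\dots>s_n>0$, $y_0=y$ and
$$g_{\mathbf s}(y_1,\dots,y_n)=\phi(s_n,y_n)\prod_{i=1}^ne^{-\kappa(s_{i-1}-s_i)}G_{s_{i-1}-s_i}(y_{i-1}-y_i).$$
The Cauchy--Schwarz inequality, in space and then in time, gives
$$\big(\widetilde\sT^n\phi(s,y)\big)^2\le L'^{2n}\Big(\int e^{-\int_{s_n}^sb^2}\prod_ib_{s_i}^2\dd\mathbf s\Big)\int|g_{\mathbf s}|^2_{f^{\otimes n}}\dd\mathbf s.$$
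The factor in parentheses is at most $\int_0^\infty e^{-r}r^{n-1}\dd r/(n-1)!=1$. In the last factor take expectations, and integrate out the space variables in the order $n,\dots,1$ using \eqref{hls} and \eqref{Gs}. This proves \eqref{crude}, for every $\kappa>0$.

\emph{Step 3: conclusion.} Using \eqref{crude} with a large value of $\kappa$, we see that $\sT^nv\to0$ in probability. So \eqref{vJ} gives $Dv\le\sum_n\widetilde\sT^n(DJ)$. H\"older's inequality for the positive operator $\widetilde\sT^n$ reads
$$\widetilde\sT^n(DJ)\le(\widetilde\sT^n1)^{1-1/r}\big(\widetilde\sT^n[(DJ)^r]\big)^{1/r}.$$
Fix $r>1$ so large that $\rho^{-(1-1/r)}C_\kappa^{1/r}<1$. Then \eqref{sharp} and \eqref{crude} yield
\begin{equation}\label{DvDJ}
\sup\|Dv\|_{2r}\le C\sup\|DJ\|_{2r}.
\end{equation}

It remains to bound $DZ$. Fix $(s,y)$, and let $M_j$, $0\le j\le s$, be the integral of $e^{-\kappa(s-s')}G_{s-s'}(y-y')D_{s'}\sigma(u_{s'}(y'))$ over $s'\le j$ against the $\QQ$-noise. Let $A_j=\exp(\frac12\int_0^jb^2)$. Then $D_sZ_s(y)=A_s^{-1}\int_0^sA_j\dd M_j$. Since $A$ is increasing, integration by parts gives $|D_sZ_s(y)|\le2\sup_j|M_j|$. By Doob's inequality and \eqref{bdg},
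$$\sup\|DZ\|_{2r}\le C\sup\|Dv\|_{2r}.$$
With \eqref{DvDJ} we get $\sup\|Dv\|_{2r}\le C+Cp^{-1/2}\sup\|Dv\|_{2r}$. The left side is finite because $\mathrm d\QQ/\mathrm d\PP$ is bounded. The constants do not depend on $p$, $t$, $x$ or $n_0$. So $\E_\QQ[D_tX]\le C$ for $p\ge p_0$. Insert this in \eqref{ent} and let $n_0\to\infty$ to obtain \eqref{high}.\qed

\subsection{Proof of Corollary \ref{C}.}
The first limit is Theorem \ref{T2}(a) and (c). Let $A=\Lambda_\infty(\lambda L)^{2\chi}t$ and $X=\log(1\vee|u_t(x)|)$. For every real $b$,
$$z^{-(2-\theta)}\log\E\exp(bz^{1-\theta}X)\longrightarrow Ab_+^{1+\chi}\qquad(z\to\infty).$$
For $b>0$ this is the first limit, and for $b\le0$ it follows from Jensen's inequality. The limit is finite and differentiable. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, $X/z$ satisfies a large deviation principle with speed $z^{2-\theta}$, whose rate is the Legendre transform of this limit. By \eqref{S}, the rate at $y\ge0$ is $y^{2-\theta}/(2\lambda^2L^2S^2t^{1-\theta})$. This proves the second limit.\qed

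\section{Proofs for the Lyapunov exponents.}
Fix $p>1$. After rescaling and dividing $\sigma$ by $L$, we may assume that $\lambda=L=1$ and $x=0$. In this section $\tau$ denotes the rescaled time, which is $(\lambda L)^{2\chi}t$ in the original variables. After a change of sign in the white noise case, $\rho(z)=\sigma(z)-z$ satisfies
\begin{equation}\label{rho}
|\rho(z)|\le\eta|z|+C_\eta\qquad\text{for every }\eta>0.
\end{equation}
We use the notation of Section 2 with $\kappa_0=\frac13\Lambda_\infty(p-1)^\chi$.

\subsection{Proof of the upper bound in Theorem \ref{T1}.}
For a field $J$, let $\sR J=\sum_{n\ge0}\sI^nJ$ be the solution of $v=J+\sI v$. Call $\kappa>0$ \emph{stable} if $N_\kappa(\sR J)\le CN_\kappa(J)$ for all fields $J$, with one constant for all filtered probability spaces carrying the noise.

Large $\kappa$ are stable, by Lemmas \ref{ker}(a) and \ref{conv}. If $\kappa$ is stable, so is every $\kappa'>\kappa$. Indeed, the piece $J\1_{[j,j+1)}$ contributes nothing before time $j$, and at most $Ce^{\kappa'j}e^{\kappa(t-j)}N_{\kappa'}(J)$ on a cube at time $t$; we then sum over $j$.

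Let $\ell$ be the infimum of the stable numbers. Theorem \ref{T2}(a), applied to $\sR1$, shows that $\ell\ge3\kappa_0$. We shall prove that
\begin{equation}\label{goal}
\tau^{-1}\log\|u_\tau(0)\|_p\longrightarrow\ell .
\end{equation}
This is the limit in Theorem \ref{T1}, with $\Lambda_p=\ell/(p-1)^\chi$.

Let $\kappa>\ell$. Since $u=\sR(\sG u_0+\sI\rho(u))$, Lemma \ref{conv} and \eqref{rho} give $N_\kappa(u)\le C(1+\eta N_\kappa(u)+C_\eta)$. Taking $\eta$ small, we obtain
\begin{equation}\label{up}
\|u_t(y)\|_p\le C_\kappa e^{\kappa t}\qquad(t>0,\ y\in\R^d).
\end{equation}
This is the upper bound in \eqref{goal}.

\subsection{Proof of the lower bound in Theorem \ref{T1}.}
We first show that one non-random source already grows at the rate $\ell$. Let $\phi$ be a smooth probability density, radial in $x$ and supported in $(0,\eps_0)\times B(0,\eps_0)$ with $\eps_0<1/4$. Define
$$\psi(\zeta)=\phi(-\zeta),\qquad\Gamma=\1_{t>0}\,G\star\psi,\qquad K=\sR\Gamma.$$
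Thus $\psi$ is carried by negative times, and $\Gamma$ is bounded. By Lemma \ref{ker}(a) we can fix $\eps_0$ so small that $C_p[G-\Gamma\star\phi]_{\kappa_0}\le1/2$.

\begin{lemma}\label{source}
We have $\limsup_{t\to\infty}t^{-1}\log\sup_x\|K_t(x)\|_p\ge\ell$.
\end{lemma}
\begin{proof}
We begin with a weighted estimate. Let $\kappa'>\ell$, fix $x$, and put $w_r(y)=(1+|y-x|/r)^{-m}$ for $r\ge1$. If $v=\sR J$, then $w_rv=\sR(w_rJ+\sI'(w_rv))$. Here $\sI'$ is a stochastic integral operator whose kernel is dominated by $G_t(y)((1+|y|/r)^m-1)$. By Lemma \ref{conv} and dominated convergence, its norm for $N_{\kappa'}$ tends to zero as $r\to\infty$. For large $r$ it can be absorbed. Since $w_1\le w_r\le r^mw_1$, we get
\begin{equation}\label{wres}
N_{\kappa'}(w_1\sR J)\le CN_{\kappa'}(w_1J),\qquad\text{uniformly in }x.
\end{equation}

Suppose that the lemma is false. By Lemma \ref{point}, $N_{\kappa_1}(K)<\infty$ for some $\kappa_1\in[\kappa_0,\ell)$. Choose $\eps>0$ and $\kappa$ with
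$$\kappa_2:=\max(\kappa_1+d\eps,\ \ell-m\eps/2)<\kappa<\ell.$$
We claim that
\begin{equation}\label{claim}
N_\kappa(\sR(\Gamma\star\Xi))\le CN_\kappa(\Xi)\qquad\text{for every field }\Xi.
\end{equation}
Let $N_\kappa(\Xi)=1$. We estimate the left side on a unit cube centered at $(t,x)$. Only the slabs $\Xi\1_{[j,j+1)}$ with $j\le t+1$ contribute. Split such a slab into the part $\Xi'$ where $|y-x|\le e^{\eps(t-j)}$ and the remainder $\Xi''$.

For $\zeta=(s,y)$, the field $K^\zeta=\sR(\Gamma(\cdot-\zeta))$ is independent of $\sF_s$ and has the law of a translate of $K$. By linearity and the stochastic Fubini theorem,
$$\sR(\Gamma\star\Xi')=\int\Xi'(\zeta)K^\zeta\dd\zeta.$$
By Minkowski's inequality and independence, this contributes at most $Ce^{\kappa j}e^{(\kappa_1+d\eps)(t-j)}$.

For $\Xi''$ we use \eqref{wres} with $\kappa'=\ell+m\eps/2$. Since $\iint e^{-\kappa's}\omega\Gamma<\infty$, the contribution is at most
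$$Ce^{\kappa't}N_{\kappa'}(w_1\Xi'')\le Ce^{\kappa j}e^{(\kappa'-m\eps)(t-j)}.$$
Both bounds are at most $Ce^{\kappa j}e^{\kappa_2(t-j)}$, and summing over $j$ proves \eqref{claim}.

Now $\sI J=\Gamma\star(\sI_\phi J)+\sI_2J$, where $\sI_2=\sI_{G-\Gamma\star\phi}$ has norm at most $1/2$ for $N_\kappa$. Hence
$$\sR J=J+\sR(\Gamma\star\sI_\phi J)+\sR\sI_2J.$$
By \eqref{claim}, the first two terms have norm at most $CN_\kappa(J)$. Iterate this identity in the last term. The remainder $\sR\sI_2^nJ$ tends to zero on every bounded time interval. So $\kappa$ is stable, which contradicts $\kappa<\ell$.
\end{proof}

Given a weight $w$ and a number $A_0\ge1$, put
$$M(t)=\sup_{s\le t,\,y}e^{-\kappa_0s}w(y)\|u_s(y)\|_p.$$
Call $(s,y)$ a \emph{peak} if $e^{-\kappa_0s}w(y)\|u_s(y)\|_p\ge\max(M(s)/2,A_0)$. The next lemma says that the solution grows from each peak at nearly the rate $\ell$. Its constants depend on the initial function only through $|u_0|_\infty$.

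\begin{lemma}\label{step}
There is $C_1$ with the following property. For every small $\delta>0$ there are $T$, $A_0$, $c_\delta>0$ and $C_\delta\ge1$ such that, with $w=\min(1,C_\delta/\omega)$, every peak $(s,y)$ satisfies the following, where $A=\|u_s(y)\|_p$.
\begin{enumerate}
\item[(a)] There is $y'$ with $w(y')\ge w(y)$ and $\|u_{s+T}(y')\|_p\ge2Ae^{(\ell-C_1\delta)T}$.
\item[(b)] For $t\ge s+2$, we have $\|u_t(0)\|_p\ge c_\delta A\inf_{0\le r\le1,\,|x|\le1}G_{t-s-r}(y+x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Move the origin of space-time to the peak, and put $X=u_0(0)$ in these coordinates, so that $\|X\|_p=A$. Constants written $C$ do not depend on $\delta$, $T$, $w$ or the peak.

\emph{Step 1: linearization.} By Lemma \ref{point} and the definitions of a peak and of a weight, $N_{\kappa_0}(\omega^{-1}u\1_{t\le0})\le CA$. For $t\ge0$ let $J_t(x)=\E[u_t(x)\mid\sF_0]$. This is the sum of a bounded non-random function and $\sI(\sigma(u)\1_{t\le0})$. Lemmas \ref{conv} and \ref{ker}(b) give
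\begin{equation}\label{J}
N_{\kappa_0}(\omega^{-1}J)\le CA,\qquad\|J(\zeta)-X\|_p\le C(A|\zeta|^{c_0}+1)
\end{equation}
for $\zeta\in[0,1]\times B(0,1)$. For positive times, $u=J+\sI(\sigma(u)\1_{t>0})$. Let $v=\sR J$. Fix $\bar\kappa$ so large that $C_p[G]_{\bar\kappa}(1+\operatorname{Lip}\sigma)\le1/2$. Lemma \ref{conv} and \eqref{rho} give
\begin{equation}\label{lin}
N_{\bar\kappa}(\omega^{-1}u\1_{t>0})\le CA,\qquad N_{\bar\kappa}(\omega^{-1}(u-v)\1_{t>0})\le C(\eta A+C_\eta).
\end{equation}

\emph{Step 2: projection.} Let $0<\eps<1$, let $e_1$ be a unit vector, and put $\zeta_*=(2,e_1)$. Define
$$\psi_1=\eps^{-1-d}\phi(\cdot/\eps),\qquad\psi_2=\frac{\psi(\cdot-\zeta_*)}{G\star\psi_1}.$$
If $\zeta$ and $\zeta'$ lie in the supports of $\psi_2$ and $\psi_1$, then $G(\zeta-\zeta')$ is bounded above and below by positive constants; the upper bound is \eqref{far}. Hence both $\psi_i$ are compactly supported, and their spatial derivatives up to order $d$ are bounded by $C\eps^{-C}$. Taking Fourier transforms, we can write $\psi_i=k*h_i$, where $h_i$ has $L^2$ norm at most $C\eps^{-C}$. The time support of $h_1$ lies in $(0,1)$, and that of $h_2$ lies in $(1,2)$.

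Let $\mathcal H$ be generated by $\sF_0$ and the noise after time $2$. In the expansion $v=\sum\sI^nJ$, sort the iterated integrals by the number of integration times in $(0,2]$. The variable $W(h_1)W(h_2)$ is a double integral over that interval, so only the terms with exactly two such times correlate with it. For $t>2$ this gives
\begin{equation}\label{proj}
\E[v\,W(h_1)W(h_2)\mid\mathcal H]=\sR\Big(\1_{t>2}\,G\star\big(\psi_2\,G\star(\psi_1J)\big)\Big).
\end{equation}
The variable $W(h_1)W(h_2)$ is independent of $\mathcal H$. By the conditional H\"older inequality, the left side at $\zeta$ has $L^p$ norm at most $C\eps^{-C}\|v(\zeta)\|_p$.

On the right side write $J=X+(J-X)$. The first part gives exactly $XK^{\zeta_*}$, a product of independent variables. For the second part, the argument of $\sR$ is bounded pointwise by $C\int\psi_1|J-X|$. By \eqref{J} this has $L^p$ norm at most $C(A\eps^{c_0}+1)$.

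By Lemma \ref{source} there are arbitrarily large $T$, and points $x_1$, with $\|K_{T-2}(x_1)\|_p\ge e^{(\ell-\delta)T}$. Since $\ell+\delta$ is stable, \eqref{proj} yields
$$C\eps^{-C}\|v_T(e_1+x_1)\|_p\ge Ae^{(\ell-\delta)T}-C'_\delta e^{(\ell+\delta)T}(A\eps^{c_0}+1).$$
Take $\eps=e^{-3\delta T/c_0}$ with $T$ large. Then take $\eta$ small and $A_0$ large, recalling that $A\ge A_0$. Using \eqref{lin}, we get
$$\|u_T(e_1+x_1)\|_p\ge2Ae^{(\ell-C_1\delta)T}.$$

The argument is unchanged if we apply an orthogonal map to $e_1$ and $x_1$. So the same bound holds at every point at distance $R=|e_1+x_1|$ from the peak. Put $C_\delta=\omega(e_1+x_1)$. In the original coordinates, let $y'$ be reached from $y$ by moving a distance $R$ in the direction of the origin (in any direction if $y=0$). Then $|y'|\le\max(|y|,R)$, so $w(y')\ge w(y)$. This proves (a).

\emph{Step 3: proof of (b).} For $\zeta$ with time coordinate at least $2$, the It\^o isometry gives
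$$\E[u(\zeta)W(h_1)\mid\sF_0]=\int G(\zeta-\zeta')\psi_1(\zeta')\,\E[\sigma(u(\zeta'))\mid\sF_0]\dd\zeta'.$$
The conditional expectation under the integral equals $J(\zeta')+\E[\rho(u(\zeta'))\mid\sF_0]$. By \eqref{rho}, \eqref{J} and \eqref{lin}, it is within $C(A\eps^{c_0}+1+\eta A+C_\eta)$ of $X$ in $L^p$. We may make the choices in Step 2 so that this is at most $A/2$. Hence $C\eps^{-C}\|u(\zeta)\|_p\ge\frac12A\,(G\star\psi_1)(\zeta)$, which gives (b).
\end{proof}

We can now finish the proof of \eqref{goal}. Take $\delta$ so small that $\ell'=\ell-C_1\delta>\kappa_0$. Suppose that $M(t)\ge2A_0$, and choose $(s,y)$ with $s\le t$ and $e^{-\kappa_0s}w(y)\|u_s(y)\|_p\ge M(t)/2$. This point is a peak, so Lemma \ref{step}(a) gives
$$M(s+T)\ge e^{(\ell'-\kappa_0)T}M(t)>M(t).$$
Since $M$ is non-decreasing, it follows that
\begin{equation}\label{iter}
s>t-T,\qquad M(t+T)\ge e^{(\ell'-\kappa_0)T}M(t).
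\end{equation}

Theorem \ref{T2}(a), with $\delta t_0$ in place of $t_0$, shows that $M(\delta\tau)\ge e^{\kappa_0\delta\tau}\ge2A_0$ for large $\tau$. Iterate \eqref{iter} from time $\delta\tau$ to time $(1-\delta)\tau$. For large $\tau$ we obtain a peak $(s,y)$ with
$$\delta\tau\le\tau-s\le\delta\tau+T,\qquad w(y)\|u_s(y)\|_p\ge e^{(\ell-C\delta)\tau},$$
where $C$ does not depend on $\delta$. By \eqref{up} with $\kappa=\ell+\delta$, this forces $\omega(y)\le e^{C\delta\tau}$ for large $\tau$, with a larger $C$. Lemmas \ref{step}(b) and \ref{ker}(c) now give
$$\|u_\tau(0)\|_p\ge c_\delta\,e^{-C\delta\tau}\|u_s(y)\|_p\ge c_\delta\,e^{(\ell-C'\delta)\tau}.$$
Letting $\delta\downarrow0$ proves \eqref{goal}.\qed

\subsection{Proof of the properties of $\Lambda_p$.}
Since $\Lambda_p$ does not depend on $\sigma$ or $u_0$, we take $\sigma(z)=z$ and $u_0=1$. Theorem \ref{T2}(a) and \eqref{high} show that $\Lambda_p\to\Lambda_\infty$.

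The $n$th chaos of the solution $u^\lambda$ is proportional to $\lambda^n$. So Nelson's hypercontractivity theorem gives, as in \cite{Le},
$$\|u^{\lambda_2}_t(x)\|_{p_2}\le\|u^{\lambda_1}_t(x)\|_{p_1}\qquad\text{if }p_2>p_1>1\text{ and }\lambda_2^2(p_2-1)=\lambda_1^2(p_1-1).$$
Hence $\Lambda_p$ is non-increasing.

To compute $\Lambda_2$, take $\lambda=1$ and let $C_t(x)=\E[u_t(x)u_t(0)]$. Then $0\le C_t(x)\le C_t(0)$, and $2\Lambda_2$ is the abscissa of convergence of $\int_0^\infty e^{-\kappa t}C_t(0)\dd t$. The It\^o isometry gives
$$C_t=1+\int_0^tG_{t-s}*G_{t-s}*(fC_s)\dd s.$$
For white noise the Laplace transform at $x=0$ is $\kappa^{-1}\sum_n(\kappa^{\theta-1}B^*)^n$, so $2\Lambda_2=B^\chi$.

For Riesz noise let $\mathcal A\phi=\Upsilon*(f\phi)$ on the bounded continuous functions, and let $r$ be its spectral radius. By scaling, the Laplace transform is $\kappa^{-1}\sum_n\kappa^{n(\theta-1)}\mathcal A^n1$, up to a dilation of $x$. Since $\|\mathcal A^n\|=|\mathcal A^n1|_\infty$, we get $2\Lambda_2=r^\chi$. It remains to show that $r=B$.

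If $r_1>r$, then $\phi=\sum_nr_1^{-n}\mathcal A^n1$ is bounded and positive, and $\mathcal A\phi\le r_1\phi$. Schur's test with the function $\sqrt f\phi$ gives $B\le r_1$. Thus $0<B\le r$.

Conversely, $|\Upsilon|_1=1$, and \eqref{Gs} with Young's inequality shows that $\Upsilon\in L^s$ for some $s$ with $\gamma s'<d$. So $\mathcal A$ is the norm limit of the operators obtained by truncating $f$ to be bounded with compact support. These are compact by the Arzel\`a--Ascoli theorem. By the Krein--Rutman theorem, $\mathcal A\phi=r\phi$ for some bounded non-zero $\phi\ge0$. Write $f=f_1+f_2$ with $f_1\in L^1$ and $|f_2|_\infty<r$. The Neumann series for
$$r\phi-\Upsilon*(f_2\phi)=\Upsilon*(f_1\phi)$$
shows that $\phi\in L^1$. Hence $\sqrt f\phi\in L^2$, and it is an eigenfunction of the kernel defining $B$ with eigenvalue $r$. So $r\le B$, and Theorem \ref{T1} is proved.\qed

\end{document}
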